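\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\BK{\mathrm{BK}}
\def\tr{\operatorname{tr}}
\def\p{\partial}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\e{\epsilon}
\def\B{\mathbb{B}}
\def\C{\mathbb{C}}
\def\lmax{\lambda_{\max}}

\begin{document}

\title[Existence of Chern-Ricci and K\"ahler-Ricci flows]
{Short proofs of two existence theorems for Chern-Ricci and K\"ahler-Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main results of Lee and Tam \cite{LT}: the
formula for the existence time of the Chern-Ricci flow on a noncompact
manifold, and the existence of the K\"ahler-Ricci flow from a complete
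noncollapsed metric with nonnegative bisectional curvature. The first proof
rests on a computation at one point, and shows that no bound on the derivative
of the torsion is needed. The second uses only K\"ahler metrics. Its local flows
come from the contraction mapping principle, after the nonlinear term of the
equation has been cut off.
\end{abstract}

\maketitle

\section{introduction}

Let $g_0$ be a Hermitian metric on a complex manifold $M$ of complex dimension
$n$, with form $\theta_0=\sqrt{-1}(g_0)_{i\bar j}dz^i\wedge d\bar z^j$. The
Chern-Ricci flow
\begin{equation}\label{e-flow}
\frac{\p\theta}{\p t}=-\Ric(\theta)=\ddb\log\det g,\qquad \theta(0)=\theta_0,
\end{equation}
goes back to Gill \cite{Gill} and Tosatti-Weinkove \cite{TW}. Since
$\Ric(\theta)$ is closed, a K\"ahler metric stays K\"ahler, and \eqref{e-flow}
is then the K\"ahler-Ricci flow. The torsion $T$ and the curvature are those of
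the Chern connection; see Appendix \ref{s-app}.

On a compact manifold the existence time of \eqref{e-flow} is determined by a
positivity condition. This is due to Tian-Zhang \cite{TZ} for K\"ahler metrics
and to Tosatti-Weinkove \cite{TW} in general. Lott-Zhang \cite{LZ} treated
complete K\"ahler metrics of bounded curvature. Lee and Tam \cite{LT} extended
the criterion to complete Hermitian metrics whose curvature is bounded only from
below, in the following sense.

\begin{defn}\label{d-BK}
We write $\BK(g)\ge-K$ if $R_{i\bar ij\bar j}\ge-K$ in every unitary frame and
for all $i,j$, the case $i=j$ included.
\end{defn}

Consider the numbers $S>0$ for which \eqref{e-flow} has a solution on
$M\times[0,S]$ that is uniformly equivalent to $g_0$, and call their supremum
$S_A$. Consider also the numbers $S>0$ for which
\begin{equation}\label{e-pos}
\theta_0-S\,\Ric(\theta_0)+\ddb u\ge\beta\theta_0
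\end{equation}
for some bounded smooth $u$ and some $\beta>0$, and call their supremum $S_B$.
The supremum of the empty set is taken to be $0$.

\begin{thm}\label{t-CRF}
Let $(M^n,g_0)$ be a complete noncompact Hermitian manifold such that
\begin{enumerate}
\item[(i)] $|T|_{g_0}$ is bounded;
\item[(ii)] $\BK(g_0)\ge-K$ for some $K>0$;
\item[(iii)] there is a smooth exhaustion function $\rho$ with $|\p\rho|_{g_0}$
and $|\p\bar\p\rho|_{g_0}$ bounded.
\end{enumerate}
Then $S_A=S_B$.
\end{thm}

This contains \cite[Theorem 1.3]{LT}, where it is also assumed that
$|\bar\p T|_{g_0}$ is bounded and that $\rho$ is comparable to the distance from
a point.

The other main result, \cite[Theorem 1.5]{LT}, concerns K\"ahler metrics. Here
nonnegative bisectional curvature has its usual meaning,
$\Rm(X,\bar X,Y,\bar Y)\ge0$ for all $X,Y\in T^{1,0}M$. We write $d_t$,
$B_t(x,r)$ and $V_t(x,r)$ for the distance, the balls and their volumes in the
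metric $g(t)$.

\begin{thm}\label{t-KRF}
Given $n$ and $v_0>0$, there are $S,a>0$ with the following property. Let
$(M^n,g_0)$ be a complete noncompact K\"ahler manifold with nonnegative
bisectional curvature and with $V_0(x,1)\ge v_0$ for all $x$. Then there is a
complete K\"ahler-Ricci flow $g(t)$ on $M\times[0,S]$, starting at $g_0$, such
that
\begin{enumerate}
\item[(i)] $|\Rm|\le a/t$;
\item[(ii)] $g(t)$ has nonnegative bisectional curvature, and has the same
asymptotic volume ratio as $g_0$;
\item[(iii)] $V_t(x,1)\ge\frac12v_0$ for all $x$ and $t$.
\end{enumerate}
\end{thm}

Chau-Tam \cite{CT} proved the next statement for metrics of bounded curvature.
As in \cite{LT}, applying their theorem to $g(S)$ recovers the general case,
which is due to Liu \cite{Liu}.

\begin{cor}
A complete noncompact K\"ahler manifold with nonnegative bisectional curvature
and maximal volume growth is biholomorphic to $\C^n$.
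\end{cor}

A recent preprint \cite{OA} announces the same conclusion with no volume
assumption when the bisectional curvature is strictly positive. We do not use it.

The methods of \cite{LT} have been developed further in \cite{HLT,LT-GT}, and
the local K\"ahler-Ricci flows of \cite{LT-GT} are again obtained from the
Chern-Ricci flow. We keep two ideas from \cite{LT}. One is to complete a bounded
domain by a conformal change, following Topping \cite{Top} and Hochard
\cite{Ho}. The other is to extend a flow repeatedly on shrinking balls,
following Hochard and Simon-Topping \cite{ST2}. The simplifications are these.

\begin{enumerate}
\item[(a)] The second order estimate in \cite{LT} starts from the evolution
formula for $\tr_{g_0}g$ in \cite{TW}. That formula contains derivatives of the
torsion and a gradient term, and the latter is handled by a device of
Phong-Sturm \cite{PS}. We use $\log(1+\lmax)$ instead, where $\lmax$ is the
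largest eigenvalue of $g$ with respect to $g_0$. Neither kind of term appears,
and the estimate becomes as easy as in the K\"ahler case (Lemma \ref{l-eigen}).

\item[(b)] We obtain local solutions by cutting off the nonlinear part of the
equation and leaving the metric alone (Lemma \ref{l-short}). This works on
incomplete manifolds and gives a curvature bound at once. So Theorem
\ref{t-KRF} no longer depends on Theorem \ref{t-CRF}. It needs no conformal
change, no Hermitian a priori estimate, and no evolution formula for
$\tr_gg_0$.

\item[(c)] We improve the curvature bound by a limit argument at the scale
$\sqrt t$, in which the limit flow is complete (Lemma \ref{l-improve}). This
replaces the local curvature estimate of \cite{LT-curv} and the local volume
control of \cite{ST1}. The two local bounds that are still needed follow from
one short maximum principle argument (Lemma \ref{l-local}).
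\end{enumerate}

Besides linear parabolic theory \cite{Lie}, we quote the interior estimates of
Sherman-Weinkove (Lemma \ref{l-SW}) and, for Theorem \ref{t-KRF}, the standard
facts listed at the start of Section \ref{s-KRF}. All of them also underlie the
proofs in \cite{LT}.

Section \ref{s-short} contains the local existence lemma. The a priori
estimates are in Section \ref{s-est}, and Theorem \ref{t-CRF} is proved in
Section \ref{s-CRF}. Section \ref{s-KRF}, which can be read directly after
Section \ref{s-short}, proves Theorem \ref{t-KRF}.

\section{a local existence lemma}\label{s-short}

If $\theta(t)$ solves \eqref{e-flow}, then
$\psi=\int_0^t\log(\theta^n/\theta_0^n)\,dt$ satisfies
\begin{equation}\label{e-MA}
\dot\psi=\log\frac{\theta(t)^n}{\theta_0^n},\qquad
\theta(t)=\theta_0-t\,\Ric(\theta_0)+\ddb\psi,\qquad \psi(0)=0 .
\end{equation}
Conversely, a smooth solution of \eqref{e-MA} with $\theta(t)>0$ gives a
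solution of \eqref{e-flow}. We write $\Delta_gf=g^{i\bar j}f_{i\bar j}$. Let
$\B$ be the closed unit ball in $\mathbb R^{2n}=\C^n$, and let $g_e$ be the
Euclidean metric.

\begin{defn}\label{d-chart}
Let $(N^n,g,J)$ be a Hermitian manifold, possibly incomplete. A
\emph{$\Lambda$-chart of size $r$ at $x$} is a smooth embedding $\xi:\B\to N$
with $\xi(0)=x$, such that $r^{-2}\xi^*g\ge\Lambda^{-1}g_e$ and the components
of $r^{-2}\xi^*g$ and $\xi^*J$ have $C^5$ norm at most $\Lambda$.
\end{defn}

Such a chart need not be holomorphic. It gives a constant $c_0(n,\Lambda)>0$ with
\begin{equation}\label{e-chart}
B(x,c_0r)\subset\xi(\tfrac12\B),\qquad V(x,r/2)\ge c_0r^{2n}.
\end{equation}

\begin{lma}\label{l-short}
There are $\tau\in(0,1]$ and $C_1$, depending only on $n$ and $\Lambda$, such
that the following holds. Let $W$ be an open subset of a Hermitian manifold
$(N,g)$, and suppose that every point at distance less than $r$ from $W$ has a
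$\Lambda$-chart of size $r$. Then there is a Chern-Ricci flow on
$W\times[0,\tau r^2]$ with
\[
g(0)=g,\qquad \tfrac12g\le g(t)\le2g,\qquad |\Rm(g(t))|\le C_1r^{-2}.
\]
\end{lma}

\begin{proof}
Scale so that $r=1$. Constants $C$ will depend only on $n$ and $\Lambda$. Let
$\theta$ be the form of $g$. For a small real $(1,1)$-form $\sigma$ put
\[
Q(\sigma)=\log\frac{(\theta+\sigma)^n}{\theta^n}-\tr_g\sigma ,
\]
which vanishes to second order at $\sigma=0$. The Lipschitz function
$\chi=\min\{1,(2-2d(\cdot,W))_+\}$ equals $1$ within distance $\frac12$ of $W$,
and there is a chart at every point where $\chi\ne0$. We shall solve
\begin{equation}\label{e-cut}
\dot\psi-\Delta_g\psi=\chi\cdot\big(Q(\sigma)-t\tr_g\Ric(\theta)\big),\qquad
\sigma=\ddb\psi-t\,\Ric(\theta),
\end{equation}
on $N\times[0,\tau]$ with $\psi(0)=0$. The right side is understood to be zero
where $\chi=0$. Where $\chi=1$, this is \eqref{e-MA}.

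Let $\mathcal X$ be the Banach space of functions on $N\times[0,\tau]$ that
vanish at $t=0$ and have finite norm
\[
\|f\|=\sup|f|+\sup\frac{|f(x,t)-f(y,s)|}{(d(x,y)^2+|t-s|)^{1/4}} .
\]
For $f\in\mathcal X$, solve $\dot\psi-\Delta_g\psi=f$ with zero initial and
boundary values on a fixed exhaustion of $N$ by smooth bounded domains. These
solutions are bounded by $\sup|f|$, and they increase with the domain if
$f\ge0$. So they converge, for every $f$, to a solution $\psi_f$ that is linear
in $f$. Extend $f$ and $\psi_f$ by zero to $t<0$ and apply the interior Schauder
estimate. In each chart this bounds the $C^{2+1/2,\,1+1/4}$ norm of $\psi_f$ on
$\frac12\B\times[0,\tau]$ by $C\|f\|$, uniformly in $\tau\le1$. The
$C^{1/2,1/4}$ norm of $t\,\Ric(\theta)$ there is at most $C\sqrt\tau$.

Let $\Phi(f)$ be the right side of \eqref{e-cut} for $\psi=\psi_f$. By
\eqref{e-chart}, the norm $\|\cdot\|$ of a function that vanishes where $\chi=0$
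is controlled by its H\"older norms in these half charts. Since $Q$ vanishes to
second order, for small $\|f\|$, $\|f'\|$ and $\tau$ we get
\begin{align*}
\|\Phi(f)\|&\le C(\|f\|^2+\sqrt\tau),\\
\|\Phi(f)-\Phi(f')\|&\le C(\|f\|+\|f'\|+\sqrt\tau)\,\|f-f'\|.
\end{align*}
Choose $\delta$ small and then $\tau$ small. Then $\Phi$ is a contraction of
$\{\|f\|\le\delta\}$. Its fixed point gives a solution of \eqref{e-cut} with
$-\frac12\theta\le\sigma\le\frac12\theta$ wherever $\chi\neq0$.

Within distance $\frac12$ of $W$, the function $\psi$ thus solves the uniformly
parabolic equation \eqref{e-MA}, has zero initial data, and is bounded in
$C^{2+1/2,\,1+1/4}$. Differentiating the equation and using Schauder estimates
again, we see that $\psi$ is smooth there up to $t=0$. In the chart at a point
of $W$, its spatial derivatives of order at most four at the origin are bounded
by $C$. Hence $\theta(t)=\theta+\sigma$ has the required properties.
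\end{proof}

We shall also use the following interior estimate.

\begin{lma}[Sherman-Weinkove]\label{l-SW}
Let $g(t)$ be a Chern-Ricci flow on $\B\times[0,s]$, where $\B\subset\C^n$ and
$s\le S$, and suppose $A^{-1}g_e\le g(t)\le Ag_e$. Then each derivative of $g$ on
$\frac1{10}\B\times[0,s]$ is bounded in terms of its order, $n$, $A$, $S$, and
bounds on finitely many derivatives of $g(0)$.
\end{lma}

Indeed, \cite[Theorem 1.1]{SW} bounds the first spatial derivatives of $g$ and
its curvature, hence also $\p_tg$. The rest is Schauder theory for \eqref{e-MA}.

\section{a priori estimates}\label{s-est}

In this section $(N^n,h)$ is a Hermitian manifold with form $\omega$, and for
some $K>0$
\begin{equation}\label{e-K}
\BK(h)\ge-K,\qquad |T|_h^2=\sum_{i,j,k}|T_{ij}^k|^2\le K .
\end{equation}
Let $g(t)$, $t\in[0,s]$, be a Chern-Ricci flow with $g(0)=h$, and let $\lmax$ be
the largest eigenvalue of $g(t)$ with respect to $h$. Put
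$\Box=\p_t-\Delta_{g(t)}$.

Inequalities for nonsmooth functions are meant in the barrier sense. Thus
$\Box f\le\alpha$ at a point means that, for each $\e>0$, some smooth function
touches $f$ from below there and has $\Box\le\alpha+\e$. For the reverse
inequality one touches from above.

Largest eigenvalues and adapted coordinates are familiar tools for Hermitian
Monge-Amp\`ere equations; see for example \cite{GL,TW2}. The point of the next
lemma is that adding $1$ under the logarithm absorbs the torsion.

\begin{lma}\label{l-eigen}
Wherever $\lmax\ge1$, we have $\Box\log(1+\lmax)\le2K\tr_gh$.
\end{lma}

\begin{proof}
At the given point choose holomorphic coordinates with $h_{i\bar j}=\delta_{ij}$,
$g_{i\bar j}=\lambda_i\delta_{ij}$ and $\lambda_1=\lmax$. A quadratic change of
coordinates adds an arbitrary array, symmetric in $i$ and $j$, to the
Christoffel symbols $\Gamma_{ij}^k$ of $h$ at the point. So we can arrange that
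$\Gamma_{i1}^k=0$ there for all $i,k$. Then $\p_ih_{1\bar k}=0$ and
$\p_1h_{i\bar k}=T_{1i}^k$, and \eqref{e-curv} gives, for each $i$,
\begin{equation}\label{e-h}
\p_i\p_{\bar i}h_{1\bar1}=-R_{i\bar i1\bar1}\le K,\qquad
\p_1\p_{\bar1}h_{i\bar i}=-R_{1\bar1i\bar i}+\sum_k|T_{1i}^k|^2\le2K .
\end{equation}
The smooth function $\lambda=g_{1\bar1}/h_{1\bar1}$ touches $\lmax$ from below.
At the point,
\begin{align*}
\p_t\lambda&=\p_1\p_{\bar1}\log\det g
=\sum_i\frac{\p_1\p_{\bar1}g_{i\bar i}}{\lambda_i}
-\sum_{i,j}\frac{|\p_1g_{i\bar j}|^2}{\lambda_i\lambda_j},\\
\Delta_g\lambda&=\sum_i
\frac{\p_i\p_{\bar i}g_{1\bar1}-\lambda\,\p_i\p_{\bar i}h_{1\bar1}}{\lambda_i}.
\end{align*}
By \eqref{e-MA}, $g-h$ is locally a complex Hessian. Therefore
\[
\p_1\p_{\bar1}(g-h)_{i\bar i}=\p_i\p_{\bar i}(g-h)_{1\bar1},\qquad
\p_i\lambda=\p_1g_{i\bar1}-T_{1i}^1 .
\]
Use the first identity, keep only the terms with $j=1$, and apply \eqref{e-h}
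with $\lambda\ge1$:
\begin{align*}
\Box\lambda&\le\sum_i\frac1{\lambda_i}\Big(\p_1\p_{\bar1}h_{i\bar i}
+(\lambda-1)\p_i\p_{\bar i}h_{1\bar1}-\frac{|\p_1g_{i\bar1}|^2}{\lambda}\Big)\\
&\le\sum_i\frac1{\lambda_i}\Big(K(1+\lambda)
-\frac{|\p_1g_{i\bar1}|^2}{\lambda}\Big).
\end{align*}
The second identity and the Cauchy-Schwarz inequality give
\[
\frac{|\p_i\lambda|^2}{1+\lambda}\le\frac{|\p_1g_{i\bar1}|^2}{\lambda}+|T_{1i}^1|^2
\le\frac{|\p_1g_{i\bar1}|^2}{\lambda}+K .
\]
Hence
\[
\Box\log(1+\lambda)=\frac1{1+\lambda}\Big(\Box\lambda
+\sum_i\frac{|\p_i\lambda|^2}{\lambda_i(1+\lambda)}\Big)
\le\frac{K(2+\lambda)}{1+\lambda}\tr_gh\le2K\tr_gh. \qedhere
\]
\end{proof}

\begin{lma}\label{l-apriori}
Assume in addition that $N$ has a smooth exhaustion function $\phi\ge0$ with
$|\p\bar\p\phi|_h$ bounded, and that
\[
\omega-S\,\Ric(\omega)+\ddb u\ge\beta\omega,\qquad |u|\le m,\qquad\beta>0 .
\]
If $s\le S'<S$ and $g(t)$ is uniformly equivalent to $h$ on $N\times[0,s]$, then
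$C^{-1}h\le g(t)\le Ch$ there, with $C=C(n,K,S,S',\beta,m)$.
\end{lma}

\begin{proof}
The maximum principle holds in the following form: if $f$ is bounded and
continuous, $f\le0$ at $t=0$, and $\Box f\le0$ wherever $f>0$, then $f\le0$.
Indeed, $\Box(\phi+At)\ge1$ for some large $A$, so $f-\e(\phi+At)$ cannot have a
positive maximum for any $\e>0$.

Let $\psi$ be the potential in \eqref{e-MA}. Both $\psi$ and $\dot\psi$ are
bounded, and
\[
\Box\dot\psi=-\tr_g\Ric(\omega),\qquad
\Box\psi=\dot\psi-n+\tr_g(\omega-t\,\Ric(\omega)).
\]
As in \cite{TZ,TW}, for $\kappa\in\mathbb R$ put
$P_\kappa=(\kappa-t)\dot\psi+\psi+nt$. It vanishes at $t=0$ and satisfies
\[
\Box P_\kappa=\tr_g(\omega-\kappa\,\Ric(\omega)).
\]

First take $\kappa=-1/(nK)$. Since $\Ric(\omega)\ge-nK\omega$, we have
$\Box P_\kappa\ge0$, so $P_\kappa\ge0$. This says that
$(|\kappa|+t)\dot\psi\le\psi+nt$. Gronwall's inequality gives $\psi\le C$, and
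then $\dot\psi\le C$.

Next let $P=P_S-u+m$. Then $\Box P\ge\beta\tr_gh$, so $P\ge0$. Together with the
upper bounds on $\psi$ and $\dot\psi$, this gives $\dot\psi\ge-C$ and $P\le C$.

Finally let $f=\log(1+\lmax)-\log2-2K\beta^{-1}P$, which is nonpositive at
$t=0$. Where $f>0$ we have $\lmax>1$, so $\Box f\le0$ by Lemma \ref{l-eigen}.
Thus $f\le0$ and $\lmax\le C$. The product of the eigenvalues is
$e^{\dot\psi}\ge e^{-C}$, so they are also bounded below.
\end{proof}

\section{existence time of the Chern-Ricci flow}\label{s-CRF}

\begin{proof}[Proof of Theorem \ref{t-CRF}]
If a flow on $M\times[0,S]$ is uniformly equivalent to $g_0$, then $u=\psi(S)$
is bounded and satisfies \eqref{e-pos}, by \eqref{e-MA}. So $S_A\le S_B$.

Conversely, assume \eqref{e-pos} and let $0<S'<S$. We may suppose that
$\beta\le1$, $\rho\ge0$ and $|T|^2_{g_0}\le K$. For large $k$ put
\[
U=\{\rho<k\},\qquad \eta=1-\rho/k,\qquad \phi=-\log\eta,\qquad
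h=\eta^{-2}g_0=e^{2\phi}g_0 .
\]
Then $\phi\ge0$ is an exhaustion function of $U$, and the form $\omega$ of $h$
satisfies $\omega\ge\theta_0$. Since
\[
\p\phi=\frac{\p\rho}{k\eta},\qquad
\p\bar\p\phi=\frac{\p\bar\p\rho}{k\eta}+\frac{\p\rho\wedge\bar\p\rho}{k^2\eta^2},
\]
we have $|\p\phi|_h+|\p\bar\p\phi|_h\le C/k$ with $C$ independent of $k$. By
\eqref{e-conf}, for large $k$ the metric $h$ satisfies \eqref{e-K} with $K+1$ in
place of $K$, and
\[
\omega-S\,\Ric(\omega)+\ddb u\ge(\omega-\theta_0)+\beta\theta_0+2nS\ddb\phi
\ge\tfrac12\beta\omega .
\]
So Lemma \ref{l-apriori} applies on $(U,h)$, with a constant $C_2$ independent
of $k$.

Fix $k$ for the moment, and cover the compact set $\overline U$ by finitely many
holomorphic coordinate patches. For $x\in U$ define $\xi_x(w)=x+c\,\eta(x)w$,
$w\in\B$, in one of these patches. If $c>0$ is small, independently of $x$, this
is well defined and $\eta\circ\xi_x/\eta(x)$ lies in $[\frac12,2]$. Each
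derivative of this quotient is bounded independently of $x$. The components of
$\xi_x^*h$ are
\[
c^2\Big(\frac{\eta(x)}{\eta\circ\xi_x}\Big)^2(g_0)_{i\bar j}\circ\xi_x .
\]
Hence $\xi_x^*h$ is uniformly equivalent to $g_e$ and each of its derivatives is
bounded, independently of $x$.

Suppose that a flow from $h$ exists on $U\times[0,s]$, with $0\le s<S'$, and is
uniformly equivalent to $h$. Lemma \ref{l-apriori} gives
\begin{equation}\label{e-equiv}
C_2^{-1}h\le g(t)\le C_2h .
\end{equation}
By Lemma \ref{l-SW}, applied in the charts $\xi_x$, the metric $g(s)$ has a
$\Lambda$-chart of size $1$ at every point, with $\Lambda$ independent of $s$.
Lemma \ref{l-short}, with $W=N=U$, continues the flow for a time independent of
$s$, and the continuation is uniformly equivalent to $h$. The two pieces join
smoothly, because the equation determines all time derivatives at $t=s$.
Starting from $s=0$, after finitely many steps we have a flow on
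$U\times[0,S']$ that satisfies \eqref{e-equiv}.

As $k\to\infty$, the sets $U$ exhaust $M$ and $h\to g_0$ smoothly on compact
sets. By \eqref{e-equiv} and Lemma \ref{l-SW}, a subsequence of the flows
converges smoothly on compact sets to a solution of \eqref{e-flow} on
$M\times[0,S']$ with $C_2^{-1}g_0\le g(t)\le C_2g_0$. Thus $S'\le S_A$, and so
$S_B\le S_A$.
\end{proof}

\section{existence of the K\"ahler-Ricci flow}\label{s-KRF}

From now on all metrics are K\"ahler and all flows are K\"ahler-Ricci flows. We
use Shi's derivative estimates \cite{Shi}, the injectivity radius estimate of
\cite{CGT}, and the following facts.

\begin{enumerate}
\item[{\bf(F1)}] \emph{Distance distortion}
(\cite[Lemma 8.3]{Per}, \cite[Corollary 3.3]{ST1}). There is
$\gamma=\gamma(n,a)\ge1$ with the following property. Suppose $|\Rm|\le a/t$ on
$U\times(0,s]$ and $B_0(x,r)\Subset U$, and put $D=d_t(x,\cdot)+\gamma\sqrt t$.
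On $\{D<r\}$ we have $D\ge d_0(x,\cdot)$, and also $\Box D\ge0$ wherever
$d_t(x,\cdot)>\sqrt t$.

\item[{\bf(F2)}] \emph{Volume convergence}
(\cite{CC} with Gromov's compactness theorem; see also \cite[Theorem 1.3]{DG}).
For each $\e>0$ there is $\delta(n,\e)>0$ with the following property. If balls
$B(x,2r)$ and $B(x',2r)$, in complete $2n$-manifolds with $\Ric\ge0$, are within
pointed Gromov-Hausdorff distance $\delta r$, then
$|V(x,r)-V(x',r)|\le\e r^{2n}$.

\item[{\bf(F3)}] \emph{Compactness} (\cite{Ham}, \cite[Chapter 5]{MT}). Consider
pointed flows $(U_i,g_i(t),x_i)$ whose time intervals end at $t_1$ and exhaust
$(t_0,t_1]$, with curvature uniformly bounded on each compact subinterval.
Suppose that $V_{t_1}(x_i,1)$ has a positive lower bound and that, for each $r$,
$B_{t_1}(x_i,r)\Subset U_i$ for large $i$. Then a subsequence converges
smoothly, together with the complex structures, to a complete flow on
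$(t_0,t_1]$.

\item[{\bf(F4)}] \emph{Null vector condition} (\cite{Mok}). In an evolving
unitary frame, $\Box\Rm=\mathcal Q(\Rm)$ for a universal quadratic map
$\mathcal Q$. If a K\"ahler curvature tensor $\mathcal R$ has nonnegative
bisectional curvature and $\mathcal R(X,\bar X,Y,\bar Y)=0$, then
$\mathcal Q(\mathcal R)(X,\bar X,Y,\bar Y)\ge0$.

\item[{\bf(F5)}] \emph{Ancient solutions} (\cite[Theorem 2]{Ni}). A complete
nonflat ancient flow with bounded nonnegative bisectional curvature has
asymptotic volume ratio zero.
\end{enumerate}

In Lemmas \ref{l-local} and \ref{l-improve}, $(M,g_0)$ is any manifold as in
Theorem \ref{t-KRF}, $U\subset M$ is open, and $g(t)$ is a flow on
$U\times[0,s]$ with
\begin{equation}\label{e-a}
g(0)=g_0,\qquad |\Rm|\le a/t .
\end{equation}

Part (i) of the next lemma is known from \cite{LT-curv}, and part (ii) from
\cite{Chen,Si08}. Our proof of both is a variant of the local maximum principle
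in \cite{LT-max}. Shifting time by $\e$ removes the need for a separate analysis
near $t=0$.

\begin{lma}\label{l-local}
Assume \eqref{e-a} and $B_0(x,r)\Subset U$. There is $C=C(n,a)$ such that, at
$x$ and for all $t\in[0,s]$:
\begin{enumerate}
\item[(i)] $\Rm(X,\bar X,Y,\bar Y)\ge-Cr^{-2}$ for all unit vectors $X,Y$;
\item[(ii)] $|\Rm|\le Cr^{-2}$, provided $|\Rm(g_0)|\le r^{-2}$ on $B_0(x,r)$.
\end{enumerate}
\end{lma}

\begin{proof}
Scale so that $r=1$, and shrink $U$ so that the flow is smooth on a compact set
$\overline U\times[0,s]$. Let $c=c(n)$ be large. By \eqref{e-a} we need only
consider $s\le\min\{(5\gamma)^{-2},c^{-1}\}$. In each case we find a continuous
function $f\ge0$ that vanishes on $B_0(x,1)\times\{0\}$ and satisfies
\begin{equation}\label{e-f}
f\le c|\Rm|,\qquad \Box f\le c|\Rm|f\quad\text{where }f>0,
\end{equation}
and for which it suffices to prove $f(x,t)\le C$.

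For (i), let $I_{i\bar jk\bar l}=g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}$.
As in \cite{BCRW}, let $f$ be the least nonnegative number for which $\Rm+fI$
has nonnegative bisectional curvature. At a point where $f>0$, take a null pair
$X,Y$ of $\Rm+fI$. Extend it by radial parallel transport in space and by the
evolving frame in time. Then $-\Rm(X,\bar X,Y,\bar Y)/I(X,\bar X,Y,\bar Y)$
touches $f$ from below, and {\bf(F4)} gives
$\Box f\le|\mathcal Q(\Rm+fI)-\mathcal Q(\Rm)|\le c|\Rm|f$.

For (ii), recall that $\Box|\Rm|\le\frac c2|\Rm|^2$ where $\Rm\neq0$. The
function $y=(1-\frac c2t)^{-1}\le2$ solves $y'=\frac c2y^2$, so
$f=(|\Rm|-y)_+$ satisfies \eqref{e-f}.

Now choose $\e\in(0,1)$ so small that $|\Rm|\le a/\e$ on $U\times[0,s]$. Then
$c|\Rm|\le A/(t+\e)$ with $A=2ca$. Let $q=A+1$. Fix a smooth nonincreasing
function $\zeta$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$,
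and put
\[
G=(t+\e)^{-q}\,\zeta(D)^{2q+2}f .
\]
By {\bf(F1)}, $G$ has compact support and vanishes at $t=0$. Suppose its maximum
is positive. Near a maximum point write $G=f/w$, with
$w=(t+\e)^q\zeta(D)^{-2q-2}$. Where $D\ge\frac12$ we have
$d_t(x,\cdot)>\sqrt t$, so $\Box D\ge0$. Hence at the maximum point
\[
\frac A{t+\e}\ge\frac{\Box f}f\ge\frac{\Box w}w\ge\frac q{t+\e}-\frac C{\zeta(D)^2}.
\]
Thus $\zeta(D)^2\le C(t+\e)$ there, and $\max G\le C^{q+1}(t+\e)f\le C^{q+1}A$.
Since $\zeta(D)=1$ at $x$, this bounds $f(x,t)$ in terms of $n$ and $a$.
\end{proof}

The next lemma is the usual consequence of {\bf(F5)}; compare \cite[\S11]{Per}
and \cite{Ni}.

\begin{lma}\label{l-complete}
Let $g(t)$, $t\in(0,1]$, be a complete flow with nonnegative bisectional
curvature and $\sup t|\Rm|<\infty$. Suppose that $V_t(x,r)\ge vr^{2n}$ for all
$x,r,t$, where $v>0$. Then $g(1)$ has a $\Lambda_0$-chart of size $1$ at every
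point, with $\Lambda_0=\Lambda_0(n,v)$.
\end{lma}

\begin{proof}
We claim that $\sup t|\Rm|\le C(n,v)$. If not, there are such flows with
$a_i=\sup t|\Rm|\to\infty$. Choose $(x_i,t_i)$ with
$\mu_i=|\Rm|(x_i,t_i)\ge a_i/(2t_i)$. Then $|\Rm|\le4\mu_i$ for
$t\in[t_i/2,t_i]$, and $\mu_it_i\to\infty$. Rescale by $\mu_i$ about
$(x_i,t_i)$. By {\bf(F3)} we obtain a nonflat ancient flow with bounded
nonnegative bisectional curvature and asymptotic volume ratio bounded below by
a positive constant. This contradicts {\bf(F5)}.

The estimates of \cite{Shi,CGT} now bound the derivatives of the curvature of
$g(1)$ from above and its injectivity radius from below. So normal coordinates
on a ball of definite radius, suitably dilated, give the chart. The derivatives
of $J$ are controlled because $\nabla J=0$.
\end{proof}

What matters in the following lemma is that $\Lambda$ does not depend on $a$.
The use of volume convergence to pass from $g_0$ to $g(t)$ follows Simon
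\cite{Si12}.

\begin{lma}\label{l-improve}
There is $\Lambda=\Lambda(n,v_0)$, and for each $a>0$ there is
$L=L(n,v_0,a)\ge\gamma+2$, with the following property. Assume \eqref{e-a} and
\[
L\sqrt s\le1,\qquad B_0(x,L\sqrt s)\Subset U,\qquad V_s(x,\sqrt s)\ge s^n/a .
\]
Then $g(s)$ has a $\Lambda$-chart of size $\sqrt s$ at $x$.
\end{lma}

\begin{proof}
Take $\Lambda=2\Lambda_0(n,v_0/2)$. Suppose that for some $a$ there are
counterexamples $(M_i,U_i,g_i(t),x_i)$ with $L_i\to\infty$. Rescale them so that
$s=1$. By volume comparison, $V_0(x_i,r)\ge v_0r^{2n}$ for $r\le L_i$.

By {\bf(F1)}, $B_1(x_i,r)\subset B_0(x_i,r+\gamma)\Subset U_i$ for each $r$ and
large $i$. So by {\bf(F3)} a subsequence converges to a complete flow
$(N,g_\infty(t),x_\infty)$, $t\in(0,1]$, with $|\Rm|\le a/t$. By Lemma
\ref{l-local}(i), the bisectional curvature of $g_i(t)$ is at least
$-CL_i^{-2}$ on $B_0(x_i,L_i/2)$. Hence $g_\infty(t)$ has nonnegative
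bisectional curvature, and $g_i(t)\le(1+o(1))g_i(0)$ on these balls. With
{\bf(F1)} this gives
\[
d_0-\gamma\le d_t\le d_0+o(1)\qquad\text{on }B_0(x_i,r),
\]
for each fixed $r$, as $i\to\infty$.

Fix $t$ and $r$. It follows that, for large $i$, the balls of radius $2r$ about
$x_i$ in $(M_i,g_i(0))$ and about $x_\infty$ in $(N,g_\infty(t))$ are within
pointed Gromov-Hausdorff distance $C\gamma$, where $C$ is an absolute constant.
Both manifolds are complete with $\Ric\ge0$. So {\bf(F2)} gives
$V_t(x_\infty,r)\ge\frac12v_0r^{2n}$ for all large $r$. By volume comparison,
the same bound holds for all centers and all radii.

By Lemma \ref{l-complete}, $g_\infty(1)$ has a $\frac12\Lambda$-chart of size
$1$ at $x_\infty$. By smooth convergence, $g_i(1)$ has a $\Lambda$-chart of size
$1$ at $x_i$ for large $i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-KRF}]
Take $\Lambda$ from Lemma \ref{l-improve}. For this $\Lambda$, take $c_0$ from
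\eqref{e-chart} and $\tau,C_1$ from Lemma \ref{l-short}. Put
\[
a=\max\{2C_1,\ 4^n/c_0,\ n!\},
\]
and then take $L=L(n,v_0,a)$ from Lemma \ref{l-improve}. All these constants
depend only on $n$ and $v_0$. Fix $p\in M$ and consider the statement

\medskip
\noindent$\mathcal P(R,s)$: \emph{there is a flow on $B_0(p,R)\times[0,s]$
satisfying \eqref{e-a}, with $V_s(x,\sqrt s)\ge s^n/a$ for all
$x\in B_0(p,R-L\sqrt s)$.}
\medskip

For each $R$, this holds for all sufficiently small $s$. Indeed, Lemma
\ref{l-short} gives a flow on $B_0(p,R+1)$ for some short time. As $s\to0$ we
have $s|\Rm|\to0$ and $s^{-n}V_s(x,\sqrt s)\to\pi^n/n!$, uniformly on $B_0(p,R)$.

We claim that if $L\sqrt s\le1$, then
\begin{equation}\label{e-step}
\mathcal P(R,s)\ \Longrightarrow\ \mathcal P(R-2L\sqrt s,\,s'),\qquad
s'=(1+\tau)s .
\end{equation}
By Lemma \ref{l-improve}, $g(s)$ has $\Lambda$-charts of size $\sqrt s$ at all
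points of $B_0(p,R-L\sqrt s)$. By {\bf(F1)}, this ball contains the
$\sqrt s$-neighborhood, for $g(s)$, of $W=B_0(p,R-2L\sqrt s)$. So Lemma
\ref{l-short} continues the flow smoothly to $W\times[s,s']$, with
\[
|\Rm|\le C_1/s\le a/t,\qquad \tfrac12g(s)\le g(t)\le2g(s).
\]
For $x\in B_0(p,R-2L\sqrt s-L\sqrt{s'})$, the ball $B_s(x,\sqrt s/2)$ lies in
$W$, and hence in $B_{s'}(x,\sqrt{s'})$. Therefore \eqref{e-chart} gives
\[
V_{s'}(x,\sqrt{s'})\ge2^{-n}c_0s^n\ge(s')^n/a .
\]
This proves \eqref{e-step}.

Choose $S=S(n,v_0)>0$ with $2L\sqrt S\sum_{j\ge0}(1+\tau)^{-j/2}\le1$. Given
$R>1$, start from $\mathcal P(R,(1+\tau)^{-k}S)$ with $k$ large, and apply
\eqref{e-step} $k$ times. The total loss of radius is at most $1$. We obtain a
flow $g_R(t)$ on $B_0(p,R-1)\times[0,S]$ satisfying \eqref{e-a}.

On a fixed compact set, Lemma \ref{l-local}(ii) bounds the curvature of $g_R(t)$
independently of $t$ and of large $R$. So these flows are uniformly equivalent
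to $g_0$ there. By Lemma \ref{l-SW} they converge, along a sequence
$R\to\infty$, to a flow $g(t)$ on $M\times[0,S]$ satisfying \eqref{e-a}. This
gives (i).

Letting $r\to\infty$ in Lemma \ref{l-local}(i), we see that $g(t)$ has
nonnegative bisectional curvature. Hence $g(t)\le g_0$, and with {\bf(F1)} we get
\[
d_0-\gamma\sqrt t\le d_t\le d_0 .
\]
In particular $g(t)$ is complete. By {\bf(F2)} with $r\to\infty$, it has the
same asymptotic volume ratio as $g_0$, which completes (ii). Finally,
{\bf(F2)} with $r=1$ and $\e=v_0/2$ gives (iii), once $S$ is decreased in terms
of $n$ and $v_0$.
\end{proof}

\appendix
\section{Formulas for the Chern connection}\label{s-app}

In holomorphic coordinates, the Chern connection of a Hermitian metric $h$ has
Christoffel symbols $\Gamma_{ij}^k=h^{k\bar l}\p_ih_{j\bar l}$ and torsion
$T_{ij}^k=\Gamma_{ij}^k-\Gamma_{ji}^k$. Its curvature and Chern-Ricci tensor are
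\begin{equation}\label{e-curv}
R_{i\bar jk\bar l}=-\p_i\p_{\bar j}h_{k\bar l}
+h^{p\bar q}\,\p_ih_{k\bar q}\,\p_{\bar j}h_{p\bar l},\qquad
R_{i\bar j}=h^{k\bar l}R_{i\bar jk\bar l}.
\end{equation}
Substituting $h=e^{2\phi}g$ gives
\begin{equation}\label{e-conf}
\begin{gathered}
T(h)_{ij}^k=T(g)_{ij}^k+2\phi_i\delta_j^k-2\phi_j\delta_i^k,\qquad
\Ric(h)=\Ric(g)-2n\ddb\phi,\\
R(h)_{i\bar jk\bar l}=e^{2\phi}\big(R(g)_{i\bar jk\bar l}
-2\phi_{i\bar j}\,g_{k\bar l}\big).
\end{gathered}
\end{equation}

\end{document}
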